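\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bT}{\mathbf T}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title[Congruence subgroups of type ${}^2E_6$]{Isomorphisms of congruence
subgroups of twisted Chevalley groups of type ${}^2E_6$ over commutative rings}
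\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the abstract isomorphisms between subgroups of twisted
Chevalley groups of type ${}^2E_6$ that contain enough root elements.
The coefficient rings are commutative and carry an arbitrary involution,
and $2$ is only required to be a non-zero-divisor.
In the adjoint case, each isomorphism is, in a unique way, a ring
isomorphism followed by a conjugation, both defined over the maximal
ring of quotients.
This applies to congruence subgroups of faithful level over Noetherian,
reduced, and torsion-free rings.
Over a Noetherian ring containing $1/2$, a normal subgroup has only
standard automorphisms exactly when it is centerless.
We also find all homomorphisms from the elementary group to a group of
the same type over a ring containing $1/2$.
The proof passes to finite quotients, where a chosen root parameter
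becomes invertible, and uses an ultrapower to handle nil levels.
\end{abstract}

\maketitle

\section{Introduction}

Bunina and Makadiya showed in \cite{BMlocal} that the elementary and the
full twisted Chevalley groups of type ${}^2E_6$ over a local ring
containing $1/2$ have only standard automorphisms. In \cite{BMglobal}
they extended this to all commutative rings containing $1/2$.
In this paper the two groups are replaced by an arbitrary subgroup with
enough root elements, such as a congruence subgroup.
Isomorphisms between these subgroups turn out to be standard over a ring
of quotients.

The model for such results is the theorem of Borel and Tits over fields
\cite{BorelTits}. It has been carried over to Chevalley groups over
rings in \cite{Chen,Klyachko,Bunina}, and to isotropic group schemes in
\cite{Gvozdevsky}. The groups in these papers contain the whole
elementary subgroup. For congruence subgroups there is O'Meara's theory
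of classical groups full of transvections over integral domains
\cite{OMeara,Solazzi}. We know of no counterpart for exceptional groups
over rings with zero divisors. The starting points of \cite{BMlocal} are
not available for a proper level: the subgroup may contain no root
element with parameter $1$ and no involution, and all its reductions
modulo maximal ideals may be trivial.

\medskip
\noindent\textbf{The groups and the main results.}
Rings are commutative and, unless called nonunital, have an identity
that is preserved by homomorphisms. An involution, possibly trivial, is
written $\theta(r)=\overline r$, and $X_0$ is the set of fixed elements
of $X$. A subset of a ring is \emph{faithful} if its annihilator is zero.

Let $\cG$ be the split adjoint group scheme with root system
$\Phi=\Phi(E_6)$, let $\tau$ be its pinned graph automorphism, and put
$\sigma=\tau\circ\theta$ and $G(R)=\cG(R)^\sigma$.
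Let $\Phi_\ell$ be the set of roots fixed by $\tau$ and
$\Phi_s=\Phi\setminus\Phi_\ell$. The elementary subgroup $E(R)$ is
generated by the long and short root elements
\[
 x_\alpha(c)\quad(\alpha\in\Phi_\ell,\ c\in R_0),\qquad
 y_\beta(a)=x_\beta(a)x_{\tau\beta}(\overline a)
 \quad(\beta\in\Phi_s,\ a\in R).
\]
For an invariant ideal $I$, let $E(I)$ be generated by the root elements
with parameters in $I$, let $E(R,I)$ be its normal closure in $E(R)$,
and let $G(R,I)$ be the kernel of $G(R)\to G(R/I)$.
We write $i_g(x)=gxg^{-1}$, and $f_*$ for the entrywise action of a ring
homomorphism $f$.

Let $K$ be a ring with involution containing $1/2$. We call a subgroup
$\Gamma\le G(K)$ \emph{rich} if, for every finite $X\subseteq K$, every
$n\ge1$, and every nonzero $r\in K$, there is $s\in K_0$ with
\begin{equation}\label{eq:rich}
 s^nr\ne0,\qquad y_\beta(sx)\in\Gamma\quad(x\in X,\ \beta\in\Phi_s).
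\end{equation}
Every subgroup containing $E(K)$ is rich. For the main example, let $2$
be a non-zero-divisor in $R$, let $K$ be the total ring of fractions of
$R$, and let $I$ be a faithful invariant ideal of $R$. Then every
subgroup of $G(K)$ containing $E(I)$ is rich, provided that $R$ is
Noetherian, or reduced, or additively torsion-free, or that $I$ contains
a finitely generated faithful ideal (Lemma~\ref{lem:examples}).

Write $\cQ(K)$ for the maximal ring of quotients of $K$. It equals $K$
when $K$ is the total ring of fractions of a Noetherian ring or of a
domain.

\begin{thmA}
Let $K,K'$ be rings with involution containing $1/2$, and let
$\Gamma\le G(K)$ and $\Gamma'\le G(K')$ be rich.
Every isomorphism $\varphi:\Gamma\to\Gamma'$ can be written in exactly
one way as
\[
 \varphi=i_g\circ f_*,
\]
where $f:\cQ(K)\to\cQ(K')$ is an isomorphism of rings with involution
and $g\in G(\cQ(K'))$. In particular, $\Aut\Gamma$ is the normalizer of
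$\Gamma$ in $G(\cQ(K))\rtimes\Aut(\cQ(K),\theta)$.
\end{thmA}

If the two groups contain $E(K)$ and $E(K')$, then $f(K)=K'$ and
$g\in G(K')$. This recovers the adjoint ${}^2E_6$ theorems of
\cite{BMlocal,BMglobal}. The simply connected form is treated in
Corollary~\ref{cor:sc}. In general the ring must be enlarged: for a
field $k$, the congruence subgroup of level $t^2k[t]$ over $k[t^2,t^3]$
is normal in $G(k[t])$.

The second theorem requires neither injectivity nor surjectivity. It
removes the locality and the residual hypothesis from
\cite[Proposition~6.7]{BMlocal}.

\begin{thmB}
Let $R,T$ be rings with involution, with $1/2\in T$. For every
homomorphism $\varphi:E(R)\to G(T)$ there are a unique idempotent
$e\in T_0$, a unique $g\in G(eT)$, and a unique equivariant ring
homomorphism $\rho:R\to eT$ such that $\varphi$ equals $i_g\circ\rho_*$
over $eT$ and is trivial over $(1-e)T$.
\end{thmB}

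The third theorem shows that the condition on the level cannot be
improved over Noetherian rings.

\begin{thmC}
Let $R$ be a Noetherian ring with involution in which $2$ is a
non-zero-divisor, let $I\ne0$ be an invariant ideal, and let
$E(R,I)\le\Gamma\le G(R,I)$.
\begin{enumerate}
\item If $I\cap\Ann I=0$, then $\Gamma$ is centerless and is a rich
subgroup of $G(K)$, where $K$ is the total ring of fractions of
$R/\Ann I$. Hence all its automorphisms are standard over $K$.
\item If $I\cap\Ann I\ne0$, then $\Gamma$ has a nontrivial center and an
automorphism $\varphi$ that is not standard over any ring. Precisely,
there are no ring $P\ni1/2$, ring homomorphisms $\iota,\rho:R\to P$ with
$\iota|_I$ injective, and $g\in\cG(P)$ such that
$\iota_*\circ\varphi=i_g\circ\rho_*$.
\end{enumerate}
\end{thmC}

When $1/2\in R$, every nontrivial subgroup of $G(R)$ normalized by
$E(R)$ lies between $E(R,I)$ and $G(R,I)$ for some $I\ne0$
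\cite[Theorems~1.2 and~1.4]{GM}. So Theorem~C covers all these subgroups.

Some condition on $2$ is needed, since $F_4$ has an exceptional
automorphism over perfect fields of characteristic two.
We do not know whether $n=1$ suffices in~\eqref{eq:rich}. Thus faithful
levels remain undecided for some rings with additive torsion that are
neither Noetherian nor reduced. An example is the maximal ideal of
$\mathbb F_3[t_1,t_2,\ldots]/(t_1^3,t_2^3,\ldots)$.

\medskip
\noindent\textbf{Outline of the proof.}
We study homomorphisms first and use bijectivity only at the end.

\step{1. Normalize the root elements.}
When all parameters are available, a character count fixes the images of
the sixteen toral elements of order at most two. They confine each short
root subgroup to $\SL_2\times\SL_2$, and one commutation in $\SL_3$
finishes the normalization. As in \cite{BMlocal}, we begin with a finite
$2$-group and descend the conjugating element by uniqueness. No computer
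calculation is needed.

\step{2. Invert one parameter.}
Suppose that only the multiples of an element $s$ are available.
In a finite quotient of the target, the images of root elements form a
finite ring, in which a power of $s$ is idempotent. This returns us to
the first step. The idea of attaching a ring to a representation is
taken from \cite{KassabovSapir,Rapinchuk}. Trace identities then bring
the answer back to the original target.

\step{3. Separate the coefficients.}
For an isomorphism, iterated commutators show that the second step
applies over enough localizations of an ultrapower of $K'$ to separate
the elements of $K'$. The same trace identities give descent to
$\cQ(K')$. Ultrapowers are used for a related purpose in \cite{Klyachko}.

\smallskip
After the conventions below and the preparations of Section~2, these
steps occupy Sections~3, 4, and~5. Section~6 proves Theorems~B and~C and
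treats the simply connected form.

\subsection{Roots and root elements}

Give the roots of $\Phi$ square length $2$, and put
$[\delta]=(\delta+\tau\delta)/2$. These vectors form a root system
$\Phi_\tau$ of type $F_4$, whose long roots are the elements of
$\Phi_\ell$. A short root has square length $1$ and has two orthogonal
preimages $\beta,\tau\beta\in\Phi_s$. Every root of $\Phi$ is a sum of
two roots of $\Phi_s$.

Fix a Chevalley basis with $\tau e_\delta=e_{\tau\delta}$, as in
\cite[Subsection~1.1]{BMlocal}. Through the Chevalley lattice, $\cG$ is
a closed subgroup of $\SL_{78}$. Let $\bT$ be its diagonal torus.
We have $y_{\tau\beta}(a)=y_\beta(\overline a)$. With
$[x,y]=xyx^{-1}y^{-1}$, for $\beta,\gamma\in\Phi_s$ and
$\alpha,\alpha'\in\Phi_\ell$,
\begin{align}
 [y_\beta(a),y_\gamma(b)]&=y_{\beta+\gamma}(\pm ab)
   &&(\beta+\gamma\in\Phi_s),\label{eq:ss}\\
 [y_\beta(a),y_\gamma(b)]&=x_{\beta+\gamma}\bigl(\pm(ab+\overline{ab})\bigr)
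   &&(\beta+\gamma\in\Phi_\ell),\label{eq:sl}\\
 [x_\alpha(c),y_\beta(a)]&=y_{\alpha+\beta}(\pm ca)\,
       x_{\alpha+\beta+\tau\beta}(\pm ca\overline a)
   &&(\alpha+\beta\in\Phi),\label{eq:ls}\\
 [x_\alpha(c),x_{\alpha'}(c')]&=x_{\alpha+\alpha'}(\pm cc')
   &&(\alpha+\alpha'\in\Phi).\label{eq:ll}
\end{align}
The signs depend only on the roots. Root subgroups of non-opposite roots
of $\Phi_\tau$ commute if the sum of these roots is not in $\Phi_\tau$.
For an invariant nonunital subring $A$, put
\[
 F(A)=\langle y_\beta(a)\mid\beta\in\Phi_s,\ a\in A\rangle.
\]
By~\eqref{eq:sl}, $F(R)=E(R)$ if $1/2\in R$.

Put $D_\delta=\operatorname{ad}e_\delta$ and
$N_\beta=D_\beta+D_{\tau\beta}$. The operators $D_\beta,D_{\tau\beta}$
commute, and any product of three of them is zero. Hence
\begin{equation}\label{eq:exp}
 x_\beta(t)x_{\tau\beta}(t')=\exp W=1+W+\tfrac12W^2,\qquad
 W=tD_\beta+t'D_{\tau\beta}.
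\end{equation}
The entries of this matrix are integral polynomials in $t,t'$, and
$\pm t,\pm t'$ occur among them.

The \emph{level} $\lev(x)$ of a matrix is the ideal generated by the
entries of $x-1$. It is invariant for $x\in G(R)$, and
\begin{equation}\label{eq:level}
 \lev[x,y]\subseteq\lev(x)\lev(y),\qquad
 \lev y_\beta(a)=(a,\overline a).
\end{equation}

Call $\beta,\gamma\in\Phi_s$ \emph{adjacent} if $\beta-\gamma\in\Phi_s$.
Equivalently, $(\beta,\gamma)=1$ and $(\beta,\tau\gamma)=0$.

\begin{lemma}\label{lem:connected}
The adjacency graph on $\Phi_s$ is connected.
\end{lemma}

\begin{proof}
If $([\beta],[\gamma])=1/2$, then $(\beta,\gamma)+(\beta,\tau\gamma)=1$,
so exactly one of $\gamma,\tau\gamma$ is adjacent to $\beta$. Our graph
is therefore a double cover of the edge graph of the $24$-cell of short
roots, which is connected. For adjacent $\beta,\gamma$, the unit vectors
$\beta-[\beta]$ and $\gamma-[\gamma]$ have inner product $1/2$. They lie
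in the $(-1)$-eigenspace of $\tau$, which is a plane. A plane has no
three unit vectors with pairwise inner products $1/2$. So a triangle of
the $24$-cell does not lift to a closed path, and the cover is connected.
\end{proof}

\section{Standard preparations}

We compute the centralizers needed later and show that a standard
expression is unique. Throughout this section $T$ is a ring containing
$1/2$.

\subsection{The toral involutions}

Let $\Lambda$ be the lattice spanned by $\Phi_\tau$, and put
\[
 \cD=\operatorname{Hom}(\Lambda,\{\pm1\})\subseteq\bT(\Z)\cap E(\Z).
\]
The fifteen involutions of $\cD$ form two orbits under $W(F_4)$. One
consists of the twelve elements $h_\alpha(-1)$, $\alpha\in\Phi_\ell$,
which generate $\cD$. The other consists of the three elements
$h_\beta(-1)h_{\tau\beta}(-1)$, $\beta\in\Phi_s$, which form a subgroup
$\mathcal Z$ together with $1$.

We use the following fact \cite[Proposition~A.8.10]{CGP}. If a finite
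group of invertible order acts on a smooth affine scheme, then the fixed
subscheme is smooth.

\begin{lemma}\label{lem:levi}
Over $\Z[1/2]$, the centralizer of $\cD$ in $\cG$ has identity component
$\bT$. For $\beta\in\Phi_s$, the identity component $\mathbf L_\beta$ of
the centralizer of $\cD\cap\ker\beta$ is the reductive subgroup
containing $\bT$ with roots $\pm\beta,\pm\tau\beta$. Its derived group
is $\SL_2\times\SL_2$.
\end{lemma}

\begin{proof}
The centralizers are smooth, so it suffices to find the roots that are
trivial on the two subgroups. Nonzero vectors of $2\Lambda$ have square
length at least $4$. Hence no root is trivial on $\cD$. If $\delta$ is
trivial on $\cD\cap\ker\beta$, then both vectors $[\delta]\pm[\beta]$
lie in $2\Lambda$. Their square lengths add up to at most $6$, so one of
them is zero. Finally, if $\gamma$ is adjacent to $\beta$, then
$\gamma,\tau\gamma$ are dual to the coroots of $\beta,\tau\beta$. Thus
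the derived group is simply connected.
\end{proof}

\subsection{Uniqueness}

The next lemma is a form of \cite[Lemma~5.2]{BMlocal}, with a different
proof.

\begin{lemma}[Trivial centralizer]\label{lem:cent}
Let $g\in\cG(T)$ commute with $N_\beta$ for all $\beta\in\Phi_s$. Then
$g=1$. The same holds if $g$ commutes with $\exp(cN_\beta)$ for all
$\beta\in\Phi_s$ and all $c$ in a faithful subset of $T$.
\end{lemma}

\begin{proof}
Since $\exp(cN_\beta)-\exp(-cN_\beta)=2cN_\beta$, the second hypothesis
implies the first. The first implies that $g$ centralizes the image of
$E(\Z[1/2])$, and in particular $\cD$. By Lemma~\ref{lem:levi}, $g$
normalizes $\bT$. Locally on $\operatorname{Spec}T$, it represents an
element $w\in W(E_6)$. As $g$ commutes with every $x_\alpha(1)$ and
$y_\beta(1)$, the element $w$ preserves every $\tau$-orbit of roots. It
therefore preserves the positive system, and $w=1$. So $g\in\bT(T)$, and
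all roots take the value $1$ on $g$.
\end{proof}

Let $A$ be an invariant nonunital subring of a ring with involution, and
let $\varphi:F(A)\to\cG(T)$ be a homomorphism. A \emph{standard pair}
for $\varphi$ consists of $g\in\cG(T)$ and a nonunital ring homomorphism
$\rho:A\to T$ such that
\[
 \varphi(y_\beta(a))=g\,x_\beta(\rho(a))\,x_{\tau\beta}(\rho(\overline a))\,g^{-1}
 \qquad(\beta\in\Phi_s,\ a\in A).
\]
For such a pair and $a\in A_0$, formula~\eqref{eq:exp} gives
\begin{equation}\label{eq:Z}
 Z_\beta(a):=\tfrac12\bigl(\varphi(y_\beta(a))-\varphi(y_\beta(-a))\bigr)
 =\rho(a)\,gN_\beta g^{-1}.
\end{equation}
In characteristic zero, $N_\beta$ and $N_{-\beta}$ generate a copy of
$\mathfrak{sl}_2$ whose highest weight on the Chevalley module is $2$,
with multiplicity eight. Each of the eight three-dimensional summands
contributes $4$ to the trace of $N_\beta^2N_{-\beta}^2$, and the other
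summands contribute nothing. Thus $\tr(N_\beta^2N_{-\beta}^2)=32$ over
$\Z$, and for $a_i\in A_0$,
\begin{equation}\label{eq:trace}
 \tr\bigl(Z_\beta(a_1)Z_\beta(a_2)Z_{-\beta}(a_3)Z_{-\beta}(a_4)\bigr)
 =32\,\rho(a_1a_2a_3a_4).
\end{equation}

\begin{lemma}\label{lem:unique}
If $(g,\rho)$ is a standard pair for $\varphi$ and
$\{\rho(a)^4\mid a\in A_0\}$ is faithful in $T$, then there is no other
standard pair.
\end{lemma}

\begin{proof}
Let $(g',\rho')$ be another. By~\eqref{eq:trace},
$\rho(a^4)=\rho'(a^4)$ for $a\in A_0$. Applying~\eqref{eq:Z} to $a^4$
gives $gN_\beta g^{-1}=g'N_\beta g'^{-1}$. Hence $g=g'$ by
Lemma~\ref{lem:cent}, and then $\rho=\rho'$.
\end{proof}

Suppose that $T$ has an involution and that $\varphi=i_g\circ\rho_*$
takes values in $G(T)$. Since $\tau(x)=\theta(x)$ on the twisted group,
\begin{equation}\label{eq:sigma}
 \varphi=\sigma\circ\varphi=i_{\sigma(g)}\circ(\theta\rho\theta)_*.
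\end{equation}
So whenever the pair is unique, $g\in G(T)$ and $\rho$ is equivariant.

\section{Normalization of the root elements}

This section treats homomorphisms defined on root elements with
arbitrary parameters. For a ring $S$ with involution, let $\St(S)$ be
the group generated by symbols $x_\alpha(c)$, $c\in S_0$, and
$y_\beta(a)$, $a\in S$. Its relations are additivity,
$y_{\tau\beta}(a)=y_\beta(\overline a)$, and the commutator relations of
Section~1 for non-opposite roots of $\Phi_\tau$.

\begin{proposition}\label{prop:unital}
Let $S$ be a ring with involution and $T$ a ring, both containing $1/2$.
Let $\psi:\St(S)\to\cG(T)$ be a homomorphism that is nontrivial modulo
every maximal ideal of $T$. Assume that $S$ is finite or that $\psi$
factors through $E(S)$. Then $\psi$ is induced by $i_g\circ\rho_*$ for
some $g\in\cG(T)$ and some ring homomorphism $\rho:S\to T$.
\end{proposition}

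\subsection{The images of the toral involutions}

Let $S_1$ be the image of $\Z[1/2]$ in $S$. Then $\St(S_1)$ is the
Steinberg group of type $F_4$, and \emph{the restriction of $\psi$ to it
factors through $E(S_1)$}. Indeed, if $S$ is finite, then $S_1=\Z/m$
with $m$ odd, and $\St(S_1)\to E(S_1)$ is known to be bijective. We
recall why. Both groups respect finite products of rings, so let
$m=p^k$. By Stein's theorem \cite[Theorem~2.13]{Stein}, the kernel is
generated by the Steinberg symbols $\{u,v\}$ of units. These are
bimultiplicative and satisfy $\{u,-u\}=\{u,1-u\}=1$. The unit group has
a generator $u$, so the kernel is generated by $\{u,u\}=\{u,-1\}$, whose
square is $1$. There is a unit $a$ such that $a$ and $1-a$ are both
non-squares modulo $p$, and then $\{u,u\}=\{a,1-a\}=1$.

In particular, $\psi$ is defined on $\cD$. We have
\begin{equation}\label{eq:haction}
 \psi(h)\,\psi(y_\beta(t))\,\psi(h)^{-1}=\psi(y_\beta(\beta(h)t))
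 \qquad(h\in\cD,\ t\in S).
\end{equation}
To see this, take $h=h_\alpha(-1)$ with $\alpha\in\Phi_\ell$. The roots
of $\Phi_\tau$ in $\mathbb Q\alpha+\mathbb Q_{>0}[\beta]$ define a
unipotent subgroup of $\St(S)$. It is normalized by $x_{\pm\alpha}(1)$
and embeds in $G(S)$, where the identity holds.

\begin{lemma}\label{lem:D}
If $T$ is a strictly Henselian local ring, then after a conjugation in
$\cG(T)$ we have $\psi(h)=h$ for all $h\in\cD$.
\end{lemma}

\begin{proof}
The conjugating elements form the fixed subscheme of the action
$g\mapsto hg\psi(h)^{-1}$ of $\cD$ on $\cG_T$, which is smooth. It has a
$T$-point as soon as its special fibre is nonempty. We may therefore
take $T$ to be an algebraically closed field.

\step{1. Determine the conjugacy classes.}
A nontrivial $h\in\cD$ satisfies $\beta(h)=-1$ for some
$\beta\in\Phi_s$. If $\psi(h)=1$, then~\eqref{eq:haction} shows that
$\psi$ kills $y_\beta(2S)=y_\beta(S)$. By~\eqref{eq:ss},
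Lemma~\ref{lem:connected}, and~\eqref{eq:sl}, $\psi$ is then trivial.
So $\psi$ is injective on $\cD$.

The simply connected cover $\widetilde\cG(T)\to\cG(T)$ has a kernel of
odd order, so $\psi|_\cD$ lifts uniquely. The $2$-torsion of the torus
of $\widetilde\cG$ is $V=\Z\Phi/2\Z\Phi$, with the nondegenerate
quadratic form $q(v)=(v,v)/2\bmod2$. The Weyl group acts as the full
orthogonal group of $q$ \cite[Chapter~VI, \S4, Exercise~2]{Bourbaki}.
Hence there are two classes of involutions, represented by
$h_\alpha(-1)$ with $q=1$ and by $h_\beta(-1)h_{\tau\beta}(-1)$ with
$q=0$. On the $27$-dimensional module their $(\pm1)$-eigenspaces have
dimensions $(15,12)$ and $(11,16)$, so their characters are $3$ and $-5$.

Let $t_1$ and $t_2$ be the characters of the images of the two orbits in
$\cD$, of sizes three and twelve. The fixed space of $\cD$ has dimension
\[
 (27+3t_1+12t_2)/16,\qquad t_1,t_2\in\{3,-5\}.
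\]
This is a nonnegative integer only for $t_1=-5$, $t_2=3$. Thus $\psi(h)$
is conjugate to $h$ for each $h\in\cD$.

\step{2. Conjugate the whole subgroup.}
In a connected reductive group with simply connected derived group,
centralizers of semisimple elements are connected
\cite[\S8]{SteinbergEnd}. So $\psi(\mathcal Z)$ lies in a maximal torus
of $\widetilde\cG$. By Witt's theorem for $q$, we may assume that $\psi$
is the identity on $\mathcal Z$. The centralizer of an involution of
$\mathcal Z$ has root system $D_5$, and that of $\mathcal Z$ has root
system $\Phi_\ell$, of type $D_4$. Both are Levi subsystems, so these
centralizers are connected and have simply connected derived groups.
The centralizer of $\mathcal Z$ and the image of a third generator of
$\cD$ is therefore connected. A maximal torus of it containing the image
of the fourth generator contains $\psi(\cD)$.

We may now regard $\psi$ and the inclusion as two embeddings of $\cD$ in
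$V$. They induce the same quadratic form on $\cD$, so by Witt's theorem
they differ by an element of the Weyl group.
\end{proof}

\subsection{The images of the root elements}

\begin{proof}[Proof of Proposition~\ref{prop:unital}]
In the first three steps $T$ is strictly Henselian, and $\psi$ is
normalized as in Lemma~\ref{lem:D}.

\step{1. Locate the short root elements.}
By~\eqref{eq:haction}, $\psi(y_\beta(t))$ centralizes
$\cD\cap\ker\beta$. For $h\in\cD$ with $\beta(h)=-1$, we have
\[
 \psi(y_\beta(t))=[\psi(y_\beta(t/2)),h].
\]
The group $\mathbf L_\beta$ is normal in the centralizer and contains
$h$. Hence $\psi(y_\beta(t))\in\mathbf L_\beta(T)$ for all $t$. The same
identity then places this element in the derived group
$\SL_2(T)\times\SL_2(T)$. Let $A_\beta(t)$ be its component for the roots
$\pm\beta$, with $\beta$ in the upper right position. Since $h$ inverts
$A_\beta(t)$, the two diagonal entries of $A_\beta(t)$ are equal.

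At least one off-diagonal entry of $A_\beta(1)$ is a unit. Otherwise
$A_\beta(1)\equiv\pm1$ modulo the maximal ideal. Put
$w=y_\beta(1)y_{-\beta}(-1)y_\beta(1)$. Since
$y_{-\beta}(-1)=wy_\beta(1)w^{-1}$, the $\beta$-component of $\psi(w)$
would also be congruent to $\pm1$. But
$\psi(w)^2=h_\beta(-1)h_{\tau\beta}(-1)$ has $\beta$-component $-1$.

\step{2. Compare adjacent roots.}
Let $\beta,\gamma$ be adjacent. The pairs $\beta,\gamma$ and
$\tau\beta,\tau\gamma$ span orthogonal subsystems of type $A_2$. They
give a homomorphism $\SL_3\times\SL_3\to\cG$ with central kernel. In the
first factor, $A_\beta(t)$ and $A_\gamma(1)$ become
\[
 A=\begin{pmatrix}a&b&0\\c&a&0\\0&0&1\end{pmatrix},\qquad
 B=\begin{pmatrix}a'&0&b'\\0&1&0\\c'&0&a'\end{pmatrix}.
\]
Since $y_\beta(t)$ and $y_\gamma(1)$ commute, $AB=\zeta BA$ with
$\zeta^3=1$. The entries in positions $(2,3)$, $(3,2)$, $(1,3)$, $(3,1)$
give
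\[
 cb'=0,\qquad bc'=0,\qquad ab'=\zeta b',\qquad c'=\zeta ac'.
\]
If $b'$ is a unit, then $c=0$ and $a^2=a^3=1$, so $A_\beta(t)$ is upper
unitriangular for all $t$. If $c'$ is a unit, it is lower unitriangular
for all $t$. By Step~1 and Lemma~\ref{lem:connected}, the same
alternative holds for all $\beta\in\Phi_s$. In the second case,
conjugate by a representative of $-1\in W(F_4)$, which centralizes
$\cD$. We obtain
\[
 \psi(y_\beta(t))=x_\beta(\rho_\beta(t))\,
                  x_{\tau\beta}(\rho_{\tau\beta}(\overline t))
\]
with additive maps $\rho_\beta:S\to T$ and $\rho_\beta(1)\in T^\times$.

\step{3. Recover the ring homomorphism.}
By~\eqref{eq:sl}, $\psi(x_\alpha(c))=x_\alpha(\rho_\alpha(c))$ for
$\alpha\in\Phi_\ell$, with $\rho_\alpha:S_0\to T$ additive. Comparing
coordinates in \eqref{eq:ss}, \eqref{eq:ls}, and~\eqref{eq:ll} gives
\begin{equation}\label{eq:mult}
 \rho_{\delta+\varepsilon}(ab)=\rho_\delta(a)\rho_\varepsilon(b)
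 \qquad(\delta,\varepsilon,\delta+\varepsilon\in\Phi),
\end{equation}
except possibly when $\delta,\varepsilon\in\Phi_s$ and
$\delta+\varepsilon\in\Phi_\ell$. Hence all $u_\delta=\rho_\delta(1)$
are units. For each $\delta$, choose $\varepsilon$ with
$\varepsilon,\varepsilon+\delta\in\Phi_s$. Then
$u_\varepsilon=u_\varepsilon u_\delta u_{-\delta}$, so
$u_{-\delta}=u_\delta^{-1}$. In the excepted case,
$u_\varepsilon=u_{\delta+\varepsilon}u_{-\delta}$ now gives
$u_{\delta+\varepsilon}=u_\delta u_\varepsilon$ as well.

By induction on height, $u$ extends to a character of $\Z\Phi$, that is,
to a point of $\bT(T)$. After conjugation by its inverse, all $u_\delta$
equal $1$. Now~\eqref{eq:mult} and Lemma~\ref{lem:connected} show that
the maps $\rho_\beta$, $\beta\in\Phi_s$, coincide with one ring
homomorphism $\rho$, and that $\rho_\alpha=\rho|_{S_0}$.

\step{4. Descend.}
Let $T$ be arbitrary. The equations
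$g\exp(N_\beta)g^{-1}=\psi(y_\beta(1))$ define a finitely presented
closed subscheme of $\cG_T$. By Lemma~\ref{lem:cent}, it has at most one
point over any $T$-algebra. It has a point over the strict Henselization
at each maximal ideal, hence over an \'etale cover, and by uniqueness
this point descends to $g\in\cG(T)$. Over the product $P\supseteq T$ of
these Henselizations, $\psi$ is induced by $i_g\circ\rho_*$ with
$\rho:S\to P$. Finally, $\pm\rho(t)$ is an entry of
$g^{-1}\psi(y_\beta(t))g$, so it lies in $T$.
\end{proof}

\begin{corollary}\label{cor:subring}
Let $T\subseteq P$ be rings with $1/2\in T$, and let $g\in\cG(P)$. If
$gN_\beta g^{-1}\in M_{78}(T)$ for all $\beta\in\Phi_s$, then
$g\in\cG(T)$.
\end{corollary}

\begin{proof}
Conjugation by $g$ defines a homomorphism from $E(\Z[1/2])$ to
$\cG(P)\cap M_{78}(T)=\cG(T)$. By~\eqref{eq:trace} with $a_i=1$, it is
nontrivial modulo every maximal ideal of $T$. By
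Proposition~\ref{prop:unital}, it is conjugation by some $g'\in\cG(T)$,
and $g=g'$ by Lemma~\ref{lem:cent}.
\end{proof}

\section{Inversion of a root parameter}

We now suppose that only the multiples of one element $s$ are available
as parameters. Put $n_0=78^2+1$. For a homomorphism $\varphi$ into
$\cG(T)$, defined on the elements $y_\beta(s^{n_0})$, put
\[
 \mathfrak n(\varphi,s)=\sum_{\beta\in\Phi_s}\lev\varphi(y_\beta(s^{n_0}))
 \subseteq T.
\]

\begin{theorem}\label{thm:local}
Let $R$ be a ring with involution, $s\in2R_0$, and
$F(sR)\le\Gamma\le G(R)$. Let $T$ be a ring containing $1/2$, and let
$\varphi:\Gamma\to\cG(T)$ be a homomorphism with
$\mathfrak n(\varphi,s)=T$. Then $\varphi=i_g\circ\rho_*$ for a unique
$g\in\cG(T)$ and a unique ring homomorphism $\rho:R\to T$. Moreover,
$\rho(s)\in T^\times$.
\end{theorem}

\subsection{Finite targets}

In this subsection $A$ is an invariant nonunital subring of $R$, and
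$s\in A_0$.

\begin{lemma}\label{lem:bound}
Let $k$ be a field and $\varphi:F(A)\to\cG(k)$ a homomorphism with
$\mathfrak n(\varphi,s)\ne0$. Then for every $n$ there is $\beta$ with
$\varphi(y_\beta(s^n))\ne1$.
\end{lemma}

\begin{proof}
Otherwise take the least $n$ for which all $\varphi(y_\beta(s^n))$ are
trivial. By~\eqref{eq:ss}, the same holds for larger exponents, so
$n>n_0$. Choose $\beta,\gamma,\beta+\gamma\in\Phi_s$ with
$\varphi(y_{\beta+\gamma}(s^{n-1}))\ne1$. Let $C_j$ be the centralizer
in $M_{78}(k)$ of the matrices $\varphi(y_\beta(s^i))$, $i\ge j$. For
$1\le j\le n-2$, relation~\eqref{eq:ss} shows that
$\varphi(y_\gamma(s^{n-1-j}))$ lies in $C_{j+1}$ but not in $C_j$. This
gives a strictly increasing chain of $n-1$ nonzero subspaces. Hence
$n-1\le78^2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:finite}
Suppose that $s^2\in2A$ and that $T$ is a finite local ring containing
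$1/2$. Every homomorphism $\varphi:F(A)\to\cG(T)$ with
$\mathfrak n(\varphi,s)=T$ has a standard pair $(g,\rho)$ with
$\rho(s)\in T^\times$.
\end{lemma}

\begin{proof}
Let $\mathfrak k$ consist of the $a\in A$ with $\varphi(y_\beta(a))=1$
for all $\beta$. It is an invariant additive subgroup of finite index,
and it is an ideal of $A$ by~\eqref{eq:ss}. Choose $m\ge1$ such that
$s^m$ is idempotent modulo $\mathfrak k$. Then $S=s^m(A/\mathfrak k)$ is
a finite ring with identity and involution, and
\[
 \pi:A\to S,\qquad \pi(a)=s^ma+\mathfrak k,
\]
is a surjective equivariant homomorphism. The element $\pi(s)$ is a
unit, and so is $2$, because $s^2\in2A$.

Put $B=2s^{2m}A$ and $B^\circ=2s^{2m}A_0$. Then $\pi(B)=S$, and
$\pi(B^\circ)=S_0$ since $2$ is invertible in $S$. For $b\in B$, the
matrix $\varphi(y_\beta(b))$ depends only on $\pi(b)=b+\mathfrak k$. For
$b=2s^{2m}a\in B^\circ$, relation~\eqref{eq:sl} gives
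\[
 x_\alpha(b)=[y_\beta(s^m),y_\gamma(\pm s^ma)]\in F(A)
 \qquad(\alpha=\beta+\gamma).
\]
If $\pi(b)=0$, then $s^ma\in\mathfrak k$, and $\varphi$ kills this
element. So $\varphi(x_\alpha(b))$ also depends only on $\pi(b)$.
Relations \eqref{eq:ss}--\eqref{eq:ll} keep short parameters in $B$ and
long parameters in $B^\circ$. We thus obtain a homomorphism
$\psi:\St(S)\to\cG(T)$ with
\[
 \psi(y_\beta(\pi(a)))=\varphi(y_\beta(s^ma))\qquad(a\in A).
\]
By Lemma~\ref{lem:bound}, $\psi$ is nontrivial modulo the maximal ideal.
By Proposition~\ref{prop:unital}, it is induced by some
$i_g\circ(\rho_S)_*$.

It remains to show that $\varphi(y_\beta(a))=1$ when $\pi(a)=0$. Let
$b\in B$ and $[\gamma]\ne-[\beta]$. The commutator
$[y_\beta(a),y_\gamma(b)]$ is a root element whose parameter lies in $B$
or $B^\circ$ and is killed by $\pi$. Hence $\varphi(y_\beta(a))$
commutes with $\psi(y_\gamma(S))$. By~\eqref{eq:ss}, the elements of the
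opposite root subgroup are commutators of such elements. So
Lemma~\ref{lem:cent} gives $\varphi(y_\beta(a))=1$. Therefore
$(g,\rho_S\circ\pi)$ is a standard pair.
\end{proof}

\subsection{Extension to overgroups}

The next proof uses the usual conjugation argument of the localization
method; compare \cite{Taddei}.

\begin{lemma}\label{lem:extend}
Let $R,s,\Gamma,T$ be as in Theorem~\ref{thm:local}, and let
$\rho:R\to T$ be a ring homomorphism with $\rho(s)\in T^\times$. A
homomorphism $\varphi:\Gamma\to\cG(T)$ that agrees with $\rho_*$ on
$F(sR)$ agrees with it on $\Gamma$.
\end{lemma}

\begin{proof}
Fix $x\in\Gamma$ and a maximal ideal $\mathfrak m$ of $T$. Put
$\mathfrak q=R_0\cap\rho^{-1}(\mathfrak m)$. The localization
$R_{\mathfrak q}$ at $R_0\setminus\mathfrak q$ has one maximal ideal, or
two interchanged by $\theta$, and it contains $1/2$. Hence
\[
 G(R_{\mathfrak q})=\bT(R_{\mathfrak q})^\sigma E(R_{\mathfrak q});
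\]
see \cite[Proposition~5.8]{GM}. (For any involution, this follows from
the Bruhat decomposition modulo the radical, since the congruence kernel
lies in the big cell.) So for some $u\in sR_0\setminus\mathfrak q$, the
image of $x$ in $G(R[1/u])$ is a product of $\sigma$-fixed torus
elements and short root elements.

Let $F_n$ be the image of $F(u^nR)$ in $G(R[1/u])$. For each factor $d$
of this product and each $n$, we have $dF_{n'}d^{-1}\subseteq F_n$ for
large $n'$. This is clear for a torus element. For $d=y_\gamma(r)$ and a
generator $y_\beta(u^{n'}a)$ with $[\beta]\ne-[\gamma]$, it follows from
\eqref{eq:ss} and~\eqref{eq:sl}. Here a long root element arising
from~\eqref{eq:sl} is rewritten as
$[y_\gamma(u^n),y_\beta(u^{n'-n}ar)]$. If $[\beta]=-[\gamma]$, first
write the generator as a commutator~\eqref{eq:ss} with both parameters
divisible by $u^{\lfloor n'/2\rfloor}$.

Consequently, for large $n$ and each $\beta$,
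\[
 x\,y_\beta(u^n)\,x^{-1}=wz,\qquad w\in F(sR),
\]
where $z\in\Gamma$ has trivial image in $G(R[1/u])$. Some $u^k$, $k\ge1$,
annihilates $\lev(z)$, so $z$ commutes with all $y_\gamma(u^k)$. Since
$\rho(u)$ is a unit in $T_{\mathfrak m}$, Lemma~\ref{lem:cent} gives
$\varphi(z)=\rho_*(z)=1$ over $T_{\mathfrak m}$. Thus
$\rho_*(x)^{-1}\varphi(x)$ commutes with every $\exp(\rho(u)^nN_\beta)$
over $T_{\mathfrak m}$, and so is trivial there. As $\mathfrak m$ was
arbitrary, $\varphi(x)=\rho_*(x)$.
\end{proof}

\subsection{Arbitrary targets}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $s=2s'$ with $s'\in R_0$. Let $A$ be the nonunital ring generated
by a finite invariant subset of $sR$ containing $s$ and $ss'$. Then
$s^2\in2A$, and $F(A)$ is finitely generated by~\eqref{eq:ss}. Choose a
finitely generated subring $T_1\subseteq T$ that contains $1/2$, the
entries of $\varphi(F(A))$, and the coefficients of an expression of $1$
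in the generators of $\mathfrak n(\varphi,s)$.

For maximal $\mathfrak m\subseteq T_1$ and $n\ge1$, the local ring
$T_1/\mathfrak m^n$ is finite. By Krull's intersection theorem, $T_1$
embeds in the product $P$ of these rings. Lemma~\ref{lem:finite} gives a
standard pair $(g,\rho)$ for $\varphi|_{F(A)}$ over $P$, with
$\rho(s)\in P^\times$.

By~\eqref{eq:trace}, $\rho(s)^4$ and $\rho(s)^5$ lie in $T_1$. The first
lies in no maximal ideal, so $\rho(s)\in T_1^\times$. By~\eqref{eq:Z}
and Corollary~\ref{cor:subring}, $g\in\cG(T_1)$. The entries of
$g^{-1}\varphi(y_\beta(a))g$ then show that $\rho(A)\subseteq T_1$.

By Lemma~\ref{lem:unique}, the pairs obtained over $T$ for different $A$
are compatible. They give a standard pair for $\varphi|_{F(sR)}$. The
formula $\rho(r)=\rho(sr)\rho(s)^{-1}$ extends $\rho$ uniquely to a ring
homomorphism $R\to T$. Now apply Lemma~\ref{lem:extend} to
$i_g^{-1}\circ\varphi$. Uniqueness follows from Lemma~\ref{lem:unique}.
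\end{proof}

\section{Isomorphisms of rich subgroups}

We check the examples from the introduction and then prove Theorem~A.

\subsection{Examples}

\begin{lemma}\label{lem:examples}
Let $R$ be a ring with involution in which $2$ is a non-zero-divisor,
and let $K$ be its total ring of fractions. Let $I$ be a faithful
invariant ideal of $R$. Suppose that $I$ contains a finitely generated
faithful ideal, or that $R$ is reduced, or that $R$ is additively
torsion-free. Then every subgroup of $G(K)$ containing $F(I)$ is rich.
\end{lemma}

\begin{proof}
We first show that $a^nr=0$ for all $a\in I$ implies $r=0$. In the first
case, $r$ annihilates a power of a faithful ideal. In the second,
$rI=0$. In the third, polarization gives $n!\,rI^n=0$.

Next, $a^2=(a+\overline a)a-a\overline a$, so $a^{4n}$ lies in the ideal
generated by $(a+\overline a)^n$ and $(a\overline a)^n$. Hence the
$n$-th powers of the elements of $I_0$ form a faithful set, in $R$ and
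therefore in $K$. To obtain~\eqref{eq:rich}, multiply a suitable element
of $I_0$ by a fixed non-zero-divisor that clears the denominators of $X$.
\end{proof}

\subsection{Proof of Theorem A}

We need the following properties of $\cQ(K)$ \cite[\S2.3]{Lambek}. For
$q\in\cQ(K)$, the ideal $(K:q)=\{a\in K\mid aq\in K\}$ is faithful.
Every $K$-linear map from a faithful ideal of $K$ to $K$ is
multiplication by a unique element of $\cQ(K)$. Every nonzero element of
$\cQ(K)$ has a nonzero $K$-multiple in $K$, and $\cQ(\cQ(K))=\cQ(K)$.
The involution extends uniquely to $\cQ(K)$.

Put
\[
 A=\{a\in K\mid y_\beta(a)\in\Gamma\text{ for all }\beta\in\Phi_s\},
\]
and define $A'\subseteq K'$ in the same way. By~\eqref{eq:ss}, these are
invariant nonunital subrings. By richness, the set
\[
 Y_x=\{s^4\mid s\in A_0,\ sx\in A\}\subseteq A_0
\]
is faithful for each $x\in K$. Note that $xY_x\subseteq A$. Likewise,
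every nonzero element of $K'$ has a nonzero multiple in $A'$.

\step{1. Find a ring over which $\varphi$ is standard.}
Let $0\ne r\in A'$. We construct a ring homomorphism $K'\to T_r$ that
does not kill $r$ and over which $\varphi$ has the form
$i_g\circ\rho_*$.

Fix $\gamma\in\Phi_s$, put $b=\varphi^{-1}(y_\gamma(r))\ne1$, and let
$c$ be a nonzero entry of $b-1$. For each finite $X\subseteq K$ and each
$n\ge1$, choose $s_{X,n}\in A_0$ with $s_{X,n}X\subseteq A$ and
$s_{X,n}^nc\ne0$. The pairs $(X,n)$ form a directed set. Take an
ultrafilter on it containing all final segments, and denote ultrapowers
by a star. The element $s=(s_{X,n})\in(A^*)_0$ satisfies
\[
 sK\subseteq A^*,\qquad s^nc\ne0\quad(n\ge1).
\]
Put $R=K[s]\subseteq K^*$ and $\Gamma_1=\Gamma^*\cap G(R)$. Since
$sR\subseteq A^*$, the group $\Gamma_1$ contains $F(sR)$. It also
contains $\Gamma$, and $\varphi$ extends to an injective homomorphism
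$\varphi^*:\Gamma_1\to G(K'^*)$.

The image of $b$ in $\cG(R[1/s])$ is nontrivial. By repeated use of
Lemma~\ref{lem:cent} over $R[1/s]$, for every $n$ there is a nontrivial
commutator
\[
 [\ldots[[b,y_{\beta_1}(s^{n_0})],y_{\beta_2}(s^{n_0})],\ldots,
 y_{\beta_n}(s^{n_0})].
\]
Its image under $\varphi^*$ is nontrivial. By~\eqref{eq:level}, that
image has level in $(r,\overline r)\mathfrak n^n$, where
$\mathfrak n=\mathfrak n(\varphi^*,s)$. As $\mathfrak n$ is invariant,
$r\mathfrak n^n\ne0$ for all $n$. As $\mathfrak n$ is finitely
generated, one of its generators $d$ satisfies $rd^n\ne0$ for all $n$.

Put $T_r=K'^*[1/d]$. The image of $r$ in $T_r$ is nonzero, and
Theorem~\ref{thm:local} applies to $\Gamma_1\to\cG(T_r)$. Restricting to
$\Gamma$ and $K$ gives what we wanted.

The ring $K'$ embeds in $P=\prod_rT_r$. We thus have $g\in\cG(P)$ and a
ring homomorphism $\rho:K\to P$ with $\varphi=i_g\circ\rho_*$.

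\step{2. Transfer faithful sets.}
We claim that, for any such expression over any ring containing $K'$,
\begin{equation}\label{eq:faithful}
 Y\subseteq A_0\text{ faithful in }K,\quad r\in K',\quad r\rho(Y)=0
 \quad\Longrightarrow\quad r=0.
\end{equation}
We may assume that $r\in A'$. For $a\in Y$, the level of
$\varphi(y_\beta(a))$ is annihilated by $r$. Being invariant, it is also
annihilated by $\overline r$. So $y_\gamma(r)$ commutes with all these
matrices, and $\varphi^{-1}(y_\gamma(r))$ commutes with all $y_\beta(a)$,
$a\in Y$. By Lemma~\ref{lem:cent}, it is trivial, and $r=0$.

\step{3. Descend to the ring of quotients.}
Let $P_1$ be the set of $q\in P$ for which the ideal $(K':q)$ of $K'$ is
faithful. Products of faithful ideals are faithful, so $P_1$ is a
subring containing $K'$. Multiplication by $q$ on $(K':q)$ defines an
element of $\cQ(K')$. This gives a ring homomorphism $P_1\to\cQ(K')$
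that is the identity on $K'$.

By \eqref{eq:trace} and~\eqref{eq:faithful}, each $\rho(Y_x)$ is a
faithful subset of $K'$. By~\eqref{eq:Z}, the set $\rho(Y_1)$ multiplies
$gN_\beta g^{-1}$ into $M_{78}(K')$. Hence
$gN_\beta g^{-1}\in M_{78}(P_1)$, and Corollary~\ref{cor:subring} gives
$g\in\cG(P_1)$. It follows that $\rho(A)\subseteq P_1$.

For $x\in K$ and $t\in Y_x$, we have $\rho(t)\rho(x)\in P_1$. So
$(K':\rho(x))$ contains $\rho(t)\,(K':\rho(tx))$. An element annihilating
it annihilates $\rho(Y_x)$, and is therefore zero. Thus
$\rho(K)\subseteq P_1$. Applying $P_1\to\cQ(K')$, we may assume that
\[
 \varphi=i_g\circ\rho_*,\qquad g\in\cG(\cQ(K')),\qquad
 \rho:K\to\cQ(K').
\]

By~\eqref{eq:faithful}, $\rho$ carries faithful subsets of $A_0$ to
faithful subsets of $\cQ(K')$. So Lemma~\ref{lem:unique} shows that $g$
and $\rho|_A$ are unique. The equations $\rho(t)\rho(x)=\rho(tx)$,
$t\in Y_x$, then determine $\rho$. By~\eqref{eq:sigma},
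$g\in G(\cQ(K'))$ and $\rho$ is equivariant.

\step{4. Extend the ring homomorphism.}
Let $J$ be a faithful ideal of $K$. The invariant ideal
$J_1=J\overline J$ is spanned by its fixed and skew elements, so
$J_1^2\subseteq(J_1)_0K$. Hence $J_0$ is faithful, and so is the subset
$\bigcup_{x\in J_0}xY_x$ of $A_0\cap J$. Therefore $\rho(J)$ is faithful
in $\cQ(K')$.

For $q\in\cQ(K)$ and $J=(K:q)$, consider the rule
\[
 \sum_i\rho(a_i)c_i\longmapsto\sum_i\rho(qa_i)c_i
 \qquad(a_i\in J,\ c_i\in\cQ(K')).
\]
For $a\in J$, the right side multiplied by $\rho(a)$ equals the left
side multiplied by $\rho(qa)$. So the rule is a well-defined linear map
on a faithful ideal of $\cQ(K')$. It is multiplication by a unique
element $f(q)\in\cQ(K')$. This element is determined by the equations
$f(q)\rho(a)=\rho(qa)$ with $a$ in any faithful ideal contained in $J$.
It follows that $f$ is an equivariant ring homomorphism, and that it is
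the only ring homomorphism on $\cQ(K)$ extending $\rho$.

In the same way, $\varphi^{-1}=i_{g'}\circ f'_*$. The identity map of
$\Gamma$ then equals $i_{g'f'_*(g)}\circ(f'f)_*$. The uniqueness
statements of Steps~3 and~4, applied to this identity map, give
$f'f=\mathrm{id}$. Symmetrically, $ff'=\mathrm{id}$. This proves the
existence and uniqueness of $(g,f)$. The description of $\Aut\Gamma$
follows, since each $i_g\circ f_*$ is an automorphism of $G(\cQ(K))$
when $K'=K$.\qed

\section{Homomorphisms, normal subgroups, and completion}

We deduce Theorem~B from Theorem~\ref{thm:local}, construct the
automorphisms required in Theorem~C, and pass to the simply connected
form.

\subsection{Homomorphisms of the elementary group}

\begin{proof}[Proof of Theorem~B]
Let $\Delta\le E(R)$ be generated by the root elements with parameter
$1$. By \eqref{eq:ss} and~\eqref{eq:ll}, it is perfect and has normal
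closure $E(R)$. The sum $\mathfrak d$ of the levels of the elements of
$\varphi(\Delta)$ is a finitely generated invariant ideal, and
$\mathfrak d=\mathfrak d^2$ by~\eqref{eq:level}. Hence $\mathfrak d=eT$
for an idempotent $e\in T_0$. The map $\varphi$ is trivial over
$(1-e)T$, and no other idempotent can have the stated properties.

Replace $T$ by $eT$. By Theorem~\ref{thm:local} and~\eqref{eq:sigma}, it
suffices to prove that $\mathfrak n(\varphi,2)=T$. Suppose that this
ideal lies in a maximal ideal, and pass to an algebraic closure of the
residue field. By~\eqref{eq:sl}, each $\varphi(x_\alpha(1))$ has
$2$-power order.

The system $\Phi_\ell$ has type $D_4$. Consider a parabolic subset with
Levi part $A_3$. The elements $x_\alpha(1)$ for the six roots of its
radical generate a quotient of $\bigwedge^2\Z^4$, on which the Levi part
acts as $\SL_4(\Z)$. The image of this quotient is a finite abelian
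$2$-group, so it lifts uniquely to $\widetilde\cG$. The set of its
characters on the $27$-dimensional module is therefore stable under
$\SL_4(\Z)$.

A nontrivial character has a power of order two, which is a nonzero
alternating form on $\mathbb F_2^4$. The orbit of such a form has $35$
or $28$ elements, and the orbit of the character is at least as large.
Hence only the trivial character occurs, and $\varphi$ kills these six
root elements. By conjugation it kills all $x_\alpha(1)$, and
by~\eqref{eq:ls} it kills $\Delta$. This contradicts $\mathfrak d=T$.
\end{proof}

\begin{corollary}\label{cor:top}
In Theorem~A, suppose that $E(K)\le\Gamma$ and $E(K')\le\Gamma'$. Then
$f(K)=K'$ and $g\in G(K')$.
\end{corollary}

\begin{proof}
Apply Theorem~B to $\varphi|_{E(K)}$. The element $y_\beta(1-e)$ of
$\Gamma'$ centralizes $\varphi(E(K))$. Its preimage is trivial by
Lemma~\ref{lem:cent}, so $e=1$. By Lemma~\ref{lem:unique}, the resulting
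pair is $(g,f|_K)$. Thus $g\in G(K')$ and $f(K)\subseteq K'$. The same
argument for $\varphi^{-1}$ gives equality.
\end{proof}

\subsection{Normal subgroups over Noetherian rings}

\begin{proof}[Proof of Theorem~C]
Put $J=I\cap\Ann I$. Suppose first that $J=0$. Then $I$ embeds in
$R/\Ann I$ as a faithful ideal, and $2$ is a non-zero-divisor in this
ring. So $\Gamma$ embeds in $G(K)$. It is centerless by
Lemma~\ref{lem:cent} and rich by Lemma~\ref{lem:examples}. Since
$\cQ(K)=K$, Theorem~A gives~(1).

Now let $J\ne0$ and fix $\beta\in\Phi_s$. By~\eqref{eq:level},
$y_\beta(J)$ is central in $\Gamma$.

\step{1. Construct the automorphism.}
Choose a prime $\mathfrak p$ such that $R/\mathfrak p$ embeds in $J$.
Since $I_{\mathfrak p}\ne0$, Nakayama's lemma gives a nonzero linear map
from $I$ to the fraction field of $R/\mathfrak p$. Clearing denominators
gives a nonzero $R$-linear map $\lambda:I\to J$. It vanishes on $I^2$.

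For $x\in\Gamma$, let $\ell(x)\in I$ be the diagonal entry of $x-1$ at
$e_\beta$. The map $\ell$ is additive modulo $I^2$ and vanishes on root
elements. Hence
\[
 \varphi(x)=x\,y_\beta(\lambda(\ell(x)))
\]
is an automorphism of $\Gamma$, with inverse
$x\mapsto x\,y_\beta(-\lambda(\ell(x)))$, and it fixes all root elements
of $\Gamma$. As $2$ is a non-zero-divisor, there is $a\in I$ with
$\overline a=\pm a$ and $\lambda(a)\ne0$. Put
\[
 x_a=y_{-\beta}(1)\,y_\beta(a)\,y_{-\beta}(-1)\in\Gamma.
\]
From $y_{-\beta}(1)e_\beta=e_\beta-h_\beta-e_{-\beta}$ we get
$\ell(x_a)\equiv-2a\pmod{I^2}$. So $\varphi(x_a)\ne x_a$.

\step{2. Exclude a standard expression.}
Suppose that $\iota_*\circ\varphi=i_g\circ\rho_*$ over $P$. Put
$c=\iota(a)$, $c'=\rho(a)$, and $W_\gamma=D_\gamma\pm D_{\tau\gamma}$,
with the sign from $\overline a=\pm a$. Evaluation at $y_\gamma(a)$ and
$y_\gamma(-a)$ gives
\[
 cW_\gamma=c'\,gW_\gamma g^{-1}\qquad(\gamma\in\Phi_s).
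\]
The entries of $W_\gamma$ generate the unit ideal, so $cP=c'P$. Write
$c=uc'$. Modulo $\mathfrak b=\Ann_P(c)$, the element $u$ is a unit and
$gW_\gamma g^{-1}=uW_\gamma$.

For $\gamma,\delta,\gamma+\delta\in\Phi_s$, the Lie brackets
$[W_\gamma,W_\delta]$ and $[N_\gamma,N_\delta]$ both equal
$\pm N_{\gamma+\delta}$. Modulo $\mathfrak b$, the first equality gives
$gN_\gamma g^{-1}=u^2N_\gamma$ for all $\gamma$, and the second then
gives $u^2=1$. By Lemma~\ref{lem:cent}, $g\equiv1$, and so $u\equiv1$,
modulo $\mathfrak b$. Thus $c=c'$ and $\rho_*(x_a)=\iota_*(x_a)$. This
matrix has level in $cP$, so it commutes with $g$. Therefore
$\iota_*(\varphi(x_a))=\iota_*(x_a)$, although $\iota_*$ is injective on
$\Gamma$. This contradiction proves~(2).
\end{proof}

\subsection{The simply connected form}

Put $\widetilde G(K)=\widetilde\cG(K)^\sigma$, and define its rich
subgroups by~\eqref{eq:rich}. The adjoint group acts on $\widetilde\cG$
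by conjugation, and we again write $i_g$ for this action. The kernel of
$\widetilde\cG\to\cG$ is the center $\mu_3$.

\begin{corollary}\label{cor:sc}
Let $K,K'$ be rings with involution containing $1/2$. Every isomorphism
$\varphi$ between rich subgroups $\widetilde\Gamma\le\widetilde G(K)$
and $\widetilde\Gamma'\le\widetilde G(K')$ is given by
\[
 \varphi(x)=\chi(x)\,i_g(f_*(x))
\]
for unique $f$ and $g$ as in Theorem~A and a unique homomorphism
$\chi:\widetilde\Gamma\to\mu_3(\cQ(K'))$. If $\widetilde\Gamma$ is
perfect, then $\chi=1$.
\end{corollary}

\begin{proof}
The images of the two groups in the adjoint groups are rich, and are
centerless by Lemma~\ref{lem:cent}. So they are the quotients by the
centers, and $\varphi$ induces an isomorphism between them. Write it as
$i_g\circ f_*$ by Theorem~A. Then $\varphi(x)$ and $i_g(f_*(x))$ have
the same image in $\cG(\cQ(K'))$. Their quotient $\chi(x)$ is central,
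and hence multiplicative in $x$.
\end{proof}

For an automorphism of the simply connected elementary group over $K$,
we get $\chi=1$, and Corollary~\ref{cor:top} gives $g\in G(K)$ and
$f(K)=K$. If $K$ is local, then $g$ is the product of an elementary
element and a torus element. This gives the inner, diagonal, and ring
factors of \cite[Theorem~A]{BMlocal}.

\begin{thebibliography}{99}

\bibitem{BorelTits}
A.~Borel and J.~Tits,
\emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples},
Ann. of Math. (2) \textbf{97} (1973), 499--571.

\bibitem{Bourbaki}
N.~Bourbaki,
\emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6},
Hermann, Paris, 1968.

\bibitem{Bunina}
E.~I.~Bunina,
\emph{Automorphisms of Chevalley groups over commutative rings},
Comm. Algebra \textbf{52} (2024), 2313--2327.

\bibitem{BMlocal}
E.~I.~Bunina and D.~H.~Makadiya,
\emph{Automorphisms of twisted Chevalley groups of type ${}^2E_6$ over
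local rings}, arXiv:2610.20994 (2026).

\bibitem{BMglobal}
E.~I.~Bunina and D.~H.~Makadiya,
\emph{Automorphisms of twisted Chevalley groups over commutative rings},
arXiv:2610.30314 (2026).

\bibitem{Chen}
Y.~Chen,
\emph{Isomorphisms of adjoint Chevalley groups over integral domains},
Trans. Amer. Math. Soc. \textbf{348} (1996), 521--541.

\bibitem{CGP}
B.~Conrad, O.~Gabber, and G.~Prasad,
\emph{Pseudo-reductive groups}, 2nd ed.,
Cambridge University Press, Cambridge, 2015.

\bibitem{GM}
S.~M.~Garge and D.~H.~Makadiya,
\emph{On normal subgroups of twisted Chevalley groups over commutative
rings}, with an appendix by P.~Gvozdevsky,
J. Algebra \textbf{688} (2026), 587--659.

\bibitem{Gvozdevsky}
P.~Gvozdevsky,
\emph{Abstract isomorphisms of isotropic root graded groups over rings},
arXiv:2505.04749 (2025).

\bibitem{KassabovSapir}
M.~Kassabov and M.~Sapir,
\emph{Nonlinearity of matrix groups},
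J. Topol. Anal. \textbf{1} (2009), 251--260.

\bibitem{Klyachko}
A.~A.~Klyachko,
\emph{Automorphisms and isomorphisms of Chevalley groups and algebras},
J. Algebra \textbf{324} (2010), 2608--2619.

\bibitem{Lambek}
J.~Lambek,
\emph{Lectures on rings and modules}, Blaisdell, Waltham, MA, 1966.

\bibitem{OMeara}
O.~T.~O'Meara,
\emph{Lectures on linear groups},
CBMS Regional Conference Series in Mathematics, vol.~22,
American Mathematical Society, Providence, RI, 1974.

\bibitem{Rapinchuk}
I.~A.~Rapinchuk,
\emph{On linear representations of Chevalley groups over commutative
rings}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 951--983.

\bibitem{Solazzi}
R.~E.~Solazzi,
\emph{On the isomorphisms between certain congruence groups},
Proc. Amer. Math. Soc. \textbf{35} (1972), 405--410.

\bibitem{Stein}
M.~R.~Stein,
\emph{Surjective stability in dimension $0$ for $K_2$ and related
functors}, Trans. Amer. Math. Soc. \textbf{178} (1973), 165--191.

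\bibitem{SteinbergEnd}
R.~Steinberg,
\emph{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc., no.~80, 1968.

\bibitem{Taddei}
G.~Taddei,
\emph{Normalit\'e des groupes \'el\'ementaires dans les groupes de
Chevalley sur un anneau}, Contemp. Math. \textbf{55} (1986), 693--710.

\end{thebibliography}
\end{document}
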